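\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\title{A short proof that the apolar ideals of the generic determinant and permanent are generated by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{Notation}{Notation}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
M.~Shafiei proved that the apolar ideals of the determinant and the permanent of a generic matrix are generated by explicit quadrics. We prove this in a few lines, in every characteristic, by examining a single cancellation in a counterexample with the fewest terms. The proof needs no dimension count, no normal form, no linear independence of minors and no induction on the size of the matrix. The same argument handles the Pfaffian and the Hafnian, and gives the Hilbert function and a Gr\"obner basis in all four cases.
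\end{abstract}

\section{Introduction}\label{intro}

Z.~Teitler asked in which degrees the apolar ideals of the generic determinant and permanent are generated. The question matters because K.~Ranestad and F.-O.~Schreyer \cite{RS} bound the cactus rank of a form from below in terms of these degrees. M.~Shafiei answered it in characteristic different from $2$: both ideals are generated by quadrics, which she listed (\cite{Sh}, Theorems 2.12 and 2.13). Our purpose is to give a simpler proof of her result (Theorem \ref{thm:main}). The entire proof is Section \ref{sec:generators}, and the only fact it quotes is that transpositions generate the symmetric group. In Section \ref{sec:ranks} we recover her rank bound. In Section \ref{sec:pf} we treat the Pfaffian and the Hafnian (Theorem \ref{thm:pf}), and in Section \ref{sec:gb} the Gr\"obner bases (Theorem \ref{thm:gb}).

The proof in \cite{Sh} identifies the derivatives of the determinant with minors and finds the quadrics of the apolar ideal by counting dimensions. It then treats the top degree by induction on the size of the matrix, splitting a binomial according to whether its terms share a variable. Finally it reaches the other degrees by intersecting the annihilators of all minors of a given size.

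In later work, J.~Alper and R.~Rowlands \cite{AR} start from the theorem and study the syzygies. C.~Brand and K.~Pratt \cite{BP} relate the apolar algebra of the determinant to Clifford algebras. A.~D'Al\`i \cite{DA} extends Shafiei's work by showing that the apolar algebras of maximal minors and of maximal Pfaffians are strongly Koszul. We cite these three papers for their results and make no comparison with their proofs. In characteristic zero, the case of the determinant can also be deduced from the classification of invariant ideals in \cite{DEP}.

The shortest other method known to us is straightening, which Y.~Xie carries out for the symmetric determinant (\cite{Xi}, Sections 2 and 3). For a generic matrix, one would check that the quadrics annihilate the determinant and use them to bring each monomial to a normal form. One would then identify the image of each normal form as a minor, and prove that the minors are linearly independent. We keep the first check and the use of the quadrics to exchange indices. The normal forms, their images and their independence are replaced by one observation: a monomial can cancel only against a monomial on the same rows and columns (Lemma \ref{lem:partner}). This observation ignores the signs in the form and applies to all degrees at once.

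The generators, the term \emph{acceptable}, and the idea of linking monomials through $2\times2$ exchanges come from \cite{Sh}. Choosing a relation with the fewest terms is a classical device, familiar from the linear independence of characters. Our use of it is modelled on the standard proof that a toric ideal is spanned by binomials (\cite{St}, Lemma 4.1). We claim only the simplification, not the statements.

Throughout, $\kk$ is a field of any characteristic. Let $A=(a_{ij})$ and $D=(d_{ij})$ be $n\times n$ matrices of distinct variables, and put $R=\kk[a_{ij}]$ and $S=\kk[d_{ij}]$. For a monomial $m\in S$, write $m^*\in R$ for the monomial obtained by replacing each $d_{ij}$ with $a_{ij}$. The \emph{contraction} action of $S$ on $R$ is the bilinear extension of the following rule for monomials:
\[
m\circ v=\begin{cases} v/m^* & \text{if $m^*$ divides $v$,}\\ 0&\text{otherwise.}\end{cases}
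\]
Thus a monomial $w$ occurs in $m\circ F$ exactly when $m^*w$ occurs in $F$, and the coefficients agree. The forms studied here have only squarefree monomials, so on them contraction is the same as partial differentiation.

\begin{defi}
The \emph{apolar ideal} of a form $F\in R$ is $\Ann(F)=\{h\in S : h\circ F=0\}$, and its \emph{apolar algebra} is $S/\Ann(F)$.
\end{defi}

\begin{ex}
Let $n=3$. The monomials $d_{11}d_{22}d_{33}$ and $d_{12}d_{23}d_{31}$ both send $\det(A)$ to $1$, so their difference lies in $\Ann(\det(A))$. Two transpositions of column indices lead from one monomial to the other, and each contributes a $2\times2$ permanent:
\[
d_{11}d_{22}d_{33}-d_{12}d_{23}d_{31}
=d_{33}(d_{11}d_{22}+d_{12}d_{21})-d_{12}(d_{21}d_{33}+d_{23}d_{31}).
\]
\end{ex}

\section{The apolar algebras of the determinant and the permanent}\label{sec:generic}

We treat the two forms together. Either $F=\det(A)$ and $\eps=-1$, or
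\[
F=\Per(A)=\sum_{\sigma}a_{1\sigma(1)}\cdots a_{n\sigma(n)}\quad\text{and}\quad\eps=1,
\]
where $\sigma$ runs over the permutations of $1,\dots,n$. In both cases the monomials of $F$ are precisely those that use every row and every column exactly once, and interchanging two columns of $A$ multiplies $F$ by $\eps$.

\subsection{The quadratic generators}\label{sec:generators}

\begin{defi}
Let $Q\subset S$ be the ideal generated by
\begin{align}
&d_{ij}d_{kl} &&(i=k\text{ or }j=l),\label{eq:mon}\\
&d_{ij}d_{kl}-\eps\, d_{il}d_{kj} &&(i\ne k\text{ and }j\ne l).\label{eq:bin}
\end{align}
A monomial of $S$ is \emph{acceptable} if none of the monomials \eqref{eq:mon} divides it, that is, if it uses each row and each column at most once.
\end{defi}

The monomials \eqref{eq:mon} include the squares of the variables. The binomials \eqref{eq:bin} are the $2\times2$ permanents of $D$ when $F=\det(A)$, and the $2\times2$ minors of $D$ when $F=\Per(A)$. These are the generators given in \cite{Sh}.

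\begin{lem}\label{lem:easy}
$Q\subset\Ann(F)$.
\end{lem}

\begin{proof}
No term of $F$ repeats a row or a column, so the monomials \eqref{eq:mon} annihilate $F$. Interchanging columns $j$ and $l$ shows that $c\,a_{ij}a_{kl}w$ is a term of $F$ if and only if $\eps c\,a_{il}a_{kj}w$ is. So the binomials \eqref{eq:bin} annihilate $F$.
\end{proof}

\begin{lem}\label{lem:partner}
If $h\circ F=0$ and an acceptable monomial $m$ occurs in $h$, then so does a second acceptable monomial $m'$ with the same rows and columns.
\end{lem}

\begin{proof}
Pair the rows that $m$ misses with the columns that $m$ misses. This gives a monomial $w$ such that $m^*w$ occurs in $F$, so $w$ occurs in $m\circ F$. Since $h\circ F=0$, it also occurs in $m'\circ F$ for another monomial $m'$ of $h$. Then $(m')^*w$ occurs in $F$. So $m'$, like $m$, uses precisely the rows and columns that $w$ misses, once each.
\end{proof}

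\begin{thm}[Shafiei]\label{thm:main}
If $F$ is the determinant or the permanent of a generic $n\times n$ matrix, then $\Ann(F)=Q$. In particular, $\Ann(F)$ is generated in degree two.
\end{thm}

\begin{proof}
Otherwise, by Lemma \ref{lem:easy}, we can choose $h\in\Ann(F)\setminus Q$ with as few terms as possible. Since $h\notin Q$, an acceptable monomial $m$ occurs in $h$. Take $m'$ as in Lemma \ref{lem:partner}. It arises from $m$ by permuting the column indices, and by \eqref{eq:bin} each transposition of these indices acts as multiplication by $\eps$ modulo $Q$. Hence $m\pm m'\in Q$ for one choice of sign. Subtracting a multiple of this binomial from $h$ removes $m$ and introduces no new monomial. The result is a shorter element of $\Ann(F)\setminus Q$, a contradiction.
\end{proof}

\subsection{Hilbert function and rectangular matrices}

\begin{cor}\label{cor:hilbert}
The degree $k$ part of $S/\Ann(F)$ has dimension $\binom nk^2$. Hence $\dim_\kk S/\Ann(F)=\binom{2n}{n}$.
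\end{cor}

\begin{proof}
For each set of $k$ rows and each set of $k$ columns, choose one acceptable monomial using exactly these. As in the proof of Theorem \ref{thm:main}, any two choices agree up to sign modulo $Q$, so the chosen monomials span $(S/\Ann(F))_k$. By Lemma \ref{lem:partner} no nontrivial combination of them annihilates $F$. Finally, $\sum_k\binom nk^2=\binom{2n}n$.
\end{proof}

\begin{cor}[cf.\ \cite{Sh}, Corollary 2.14]
Let $A$ be a generic $p\times n$ matrix with $p\le n$. The ideal of operators annihilating all $p\times p$ minors of $A$ is generated by \eqref{eq:mon} and \eqref{eq:bin} with $\eps=-1$. For the $p\times p$ permanents the same holds with $\eps=1$.
\end{cor}

\begin{proof}
Let $F$ be the determinant or permanent of a $p\times p$ submatrix. A listed quadric whose columns lie in that submatrix annihilates $F$ by Lemma \ref{lem:easy}, and any other annihilates $F$ term by term. An acceptable monomial uses at most $p$ columns, so it lies in some $p\times p$ submatrix, and the proof of Lemma \ref{lem:partner} applies to the corresponding $F$. The proof of Theorem \ref{thm:main} now goes through unchanged.
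\end{proof}

\section{Application to the cactus rank}\label{sec:ranks}

In this section $\kk=\mathbb C$. The \emph{cactus rank} $cr(F)$ of a form $F$ is the least degree of a finite subscheme $\Gamma\subset\mathbf P(R_1)$ with $I_\Gamma\subset\Ann(F)$. Requiring $\Gamma$ to be reduced defines the \emph{rank} $r(F)$, so $cr(F)\le r(F)$.

\begin{prop}[Ranestad--Schreyer \cite{RS}]\label{prop:RS}
If the apolar ideal of a form $F$ is generated in degree $d$, then $cr(F)\ge\frac1d\dim_\kk S/\Ann(F)$.
\end{prop}

\begin{cor}[\cite{Sh}, Theorem 3.5]
The determinant and the permanent of a generic $n\times n$ matrix have rank and cactus rank at least $\frac12\binom{2n}{n}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:RS} with $d=2$, using Theorem \ref{thm:main} and Corollary \ref{cor:hilbert}.
\end{proof}

\section{The apolar ideals of the Pfaffian and the Hafnian}\label{sec:pf}

The argument carries over when a single set of indices replaces the rows and columns.

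\begin{Notation}
Let $S'=\kk[y_{ij}]$ act by contraction on $R'=\kk[x_{ij}]$, where $1\le i<j\le2n$. For $i<j$ put $x_{ji}=\eps x_{ij}$ and $y_{ji}=\eps y_{ij}$, so that $y_{ij}\circ x_{ij}=1$ for all $i\ne j$. Let $G$ be one of the forms
\begin{align*}
\Pf&=\sum\sgn(i_1,j_1,\dots,i_n,j_n)\,x_{i_1j_1}\cdots x_{i_nj_n}&&(\eps=-1),\\
\Hf&=\sum x_{i_1j_1}\cdots x_{i_nj_n}&&(\eps=1).
\end{align*}
Both sums run over the partitions of $\{1,\dots,2n\}$ into pairs $\{i_1,j_1\},\dots,\{i_n,j_n\}$. A term does not depend on the order in which its partition is written.
\end{Notation}

\begin{defi}
Let $W\subset S'$ be the ideal generated by
\begin{align}
&y_{ij}y_{ik} &&(j\ne i,\ k\ne i,\text{ possibly }j=k),\label{eq:pfmon}\\
&y_{ij}y_{kl}-\eps\,y_{il}y_{kj} &&(i,j,k,l\text{ distinct}).\label{eq:pfbin}
\end{align}
A monomial of $S'$ is \emph{acceptable} if none of the monomials \eqref{eq:pfmon} divides it, that is, if no index appears in it twice.
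\end{defi}

\begin{thm}[\cite{Sh}, Theorems 4.11 and 4.14]\label{thm:pf}
We have $\Ann(G)=W$. The degree $k$ part of $S'/\Ann(G)$ has dimension $\binom{2n}{2k}$.
\end{thm}

\begin{proof}
We check the three facts used for Theorem \ref{thm:main}.

(a) \emph{$W\subset\Ann(G)$.} No term of $G$ repeats an index, so the monomials \eqref{eq:pfmon} annihilate $G$. Interchanging $j$ and $l$ shows that $c\,x_{ij}x_{kl}w$ is a term of $G$ if and only if $\eps c\,x_{il}x_{kj}w$ is. So the binomials \eqref{eq:pfbin} annihilate $G$.

(b) \emph{If $h\circ G=0$ and an acceptable monomial $m$ occurs in $h$, then so does a second acceptable monomial with the same indices.} Pairing off the indices that $m$ misses gives a monomial $w$ of $m\circ G$. It must also occur in $m'\circ G$ for another monomial $m'$ of $h$. Then $m'$ uses precisely the indices that $w$ misses, once each.

(c) \emph{Acceptable monomials $m$, $m'$ with the same indices agree up to sign modulo $W$.} Suppose that $\{i,l\}$ is a pair of $m'$ but not of $m$. Then $m$ has two disjoint pairs $\{i,j\}$ and $\{k,l\}$, neither of which belongs to $m'$. By \eqref{eq:pfbin}, replacing them with $\{i,l\}$ and $\{k,j\}$ changes $m$ at most by a sign modulo $W$. This increases the number of pairs shared with $m'$, so repeating it leads to $m'$.

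An element of $\Ann(G)\setminus W$ would contain an acceptable monomial, and (a), (b), (c) would then produce a shorter element of $\Ann(G)\setminus W$. Hence $\Ann(G)=W$. Now choose one acceptable monomial on each set of $2k$ indices. These monomials span $(S'/W)_k$ by (c), and are independent there by (b).
\end{proof}

\begin{remark}
The diagonal entries of a generic symmetric matrix do not appear in its Hafnian. If one adjoins the variables $y_{ii}$ to $S'$, they are simply additional linear generators of the apolar ideal.
\end{remark}

\section{Quadratic Gr\"obner bases}\label{sec:gb}

Shafiei checks with Buchberger's criterion that her generators for the determinant form a Gr\"obner basis (\cite{Sh}, Theorem 5.3). Applying Lemma \ref{lem:partner} to a leading monomial avoids the computation of $S$-polynomials.

\begin{defi}
A monomial order on $S$ is \emph{diagonal} if $d_{ij}d_{kl}>d_{il}d_{kj}$ whenever $i<k$ and $j<l$. A monomial order on $S'$ is \emph{admissible} if $y_{ik}y_{jl}$ and $y_{il}y_{jk}$ both exceed $y_{ij}y_{kl}$ whenever $i<j<k<l$.
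\end{defi}

Examples are the lexicographic orders with $d_{11}>d_{12}>\dots>d_{1n}>d_{21}>\cdots$ and with $y_{1,2n}>\dots>y_{12}>y_{2,2n}>\dots>y_{23}>\cdots$.

\begin{thm}\label{thm:gb}
The quadrics \eqref{eq:mon}, \eqref{eq:bin} are a Gr\"obner basis of $\Ann(F)$ for every diagonal order. The quadrics \eqref{eq:pfmon}, \eqref{eq:pfbin} are a Gr\"obner basis of $\Ann(G)$ for every admissible order.
\end{thm}

\begin{proof}
Let $m$ be the leading monomial of a nonzero $h\in\Ann(F)$. We must show that the leading monomial of some listed quadric divides $m$. This is clear unless $m$ is acceptable. In that case, let $C$ be the set of acceptable monomials with the same rows and columns as $m$.

Exactly one member of $C$, the antidiagonal product, has no factor $d_{ij}d_{kl}$ with $i<k$ and $j<l$. It is the least member of $C$, since an exchange lowers any monomial with such a factor. By Lemma \ref{lem:partner}, $h$ contains a second member of $C$, so $m$ is not the least. Hence $m$ has such a factor, and this factor is the leading monomial of a binomial \eqref{eq:bin}.

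For $G$, let $C$ consist of the acceptable monomials with the same indices as $m$. The leading monomials of the binomials \eqref{eq:pfbin} are the products $y_{ik}y_{jl}$ and $y_{il}y_{jk}$ with $i<j<k<l$. Exactly one member of $C$ has no such factor: the one that pairs the two smallest indices, then the next two, and so on. The same reasoning applies, with (b) from the proof of Theorem \ref{thm:pf} in place of Lemma \ref{lem:partner}.
\end{proof}

\end{document}
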